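\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\t{\theta}
\def\e{\epsilon}\def\ve{\varepsilon}
\def\CW{\mathcal W}\def\CT{\mathcal T}\def\CB{\mathcal B}
\def\CE{\mathcal E}\def\CH{\mathcal H}\def\CP{\mathcal P}
\def\ZZ{\mathbb Z}\def\TT{\mathbb T}\def\bE{\mathbf E}\def\be{\mathbf e}
\DeclareMathOperator{\sg}{sg}

\begin{document}

\title[Mean convergence in two variables]{Mean convergence of orthogonal expansions for a family of weight functions in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider orthogonal expansions for the weight functions
$$|x-y|^{2\a+1}|x+y|^{2\b+1}(1-x^2)^\g(1-y^2)^\g$$
on $[-1,1]^2$, and for the Koornwinder weight functions on the region bounded by two lines and a parabola. For every admissible $(\a,\b,\g)$ we determine exactly those $p$ for which the partial sums converge in $L^p$. A sufficient condition was known for $\g=-1/2$. The proof rests on a decomposition of the reproducing kernel that requires no closed formula.
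\end{abstract}

\maketitle

\section{Introduction}

The mean convergence of Jacobi series is well understood. The Christoffel--Darboux formula reduces a partial sum to weighted Hilbert transforms, and this yields the exact range of $p$ \cite{P,Mu}. In two variables the partial sum $S_n(W)$ is the orthogonal projection of $L^2(W)$ onto the polynomials of total degree at most $n$. No such reduction is available in general, and few weight functions have been treated.

This paper settles the question for two related families. The first is
\begin{equation}\label{W}
W(u,v)=\Psi(u,v)(1-u+v)^\a(1+u+v)^\b(u^2-4v)^\g
\end{equation}
on $\Omega=\{(x_1+x_2,x_1x_2):-1<x_1<x_2<1\}$. Here $\Psi(x_1+x_2,x_1x_2)=\psi(x_1)\psi(x_2)$, and $\psi$ is any positive continuous function on $[-1,1]$. The second is
\begin{equation}\label{CW}
\CW(x,y)=\Psi(2xy,x^2+y^2-1)\,|x-y|^{2\a+1}|x+y|^{2\b+1}(1-x^2)^\g(1-y^2)^\g
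\end{equation}
on $[-1,1]^2$. The parameters are \emph{admissible} when these functions are integrable, that is, when $\a,\b,\g>-1$ and $\a+\g,\,\b+\g>-\frac32$. Put $\nu=\max\{\a,\b\}$ and
\begin{equation}\label{kappa}
\kappa=\max\Big\{0,\ \nu+\frac12,\ \g+\frac12,\ \nu+2\g+\frac32,\ \frac{4\nu+2\g+3}{4\g+6}\Big\}.
\end{equation}
Our main result, Theorem \ref{main}, states that for either family and all admissible parameters the partial sums converge in $L^p$ if and only if
\begin{equation}\label{range}
2-\frac1{\kappa+1}<p<2+\frac1\kappa\qquad(1/0=\infty).
\end{equation}
When $\a,\b,\g\ge-\frac12$ we have $\kappa=\nu+2\g+\frac32$. The last entry of \eqref{kappa} is strictly the largest exactly when $\g<-\frac12$ and $\nu>0$. It reflects an obstruction at the corners that has no analogue in one variable.

For $\psi=1$, the orthogonal polynomials for \eqref{W} are those of Koornwinder \cite{K}. The closest work to ours is that of Xu \cite{X}, who related them to \eqref{CW} and found closed formulas for the reproducing kernels when $\g=\pm\frac12$. He deduced that \eqref{range} is sufficient when $\g=-\frac12$ and $\psi$ satisfies a Dini condition \cite[Section 5]{X}. For that value of $\g$ he also allows interior algebraic singularities and pairs of weighted norms, and he studies Lebesgue constants. We do not address those questions. The case $\a=\b=\g=\frac12$, $\psi=1$ of \eqref{W} concerns class functions on the compact group $Sp(2)$. Convergence of polyhedral sums of class functions in an interval around $p=2$ is due to Stanton and Tomas \cite{S,ST}. Amri \cite{A} recently treated nonsymmetric Heckman--Opdam expansions in rank one. In higher rank, Langen and R\"osler \cite{LR} developed a Littlewood--Paley theory, and they point out the lack of suitable kernel bounds.

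Our starting point is the recursion for nonsymmetric Jacobi polynomials \cite{O,Sa}. We use it twice. It gives pointwise bounds that remain valid near singular weights; related differential systems are used in \cite{L} for the Dunkl kernel with a regular spectral parameter. It also gives a substitute for the Christoffel--Darboux formula, after which we can use Hilbert transforms as Pollard did.

Section 2 moves the problem to the torus and collects facts on weights. The polynomials and their reproducing kernel are studied in Section 3, and the expansions in Section 4.

\section{Preliminaries}

Set $a=\a+\frac12$, $b=\b+\frac12$, $c=\g+\frac12$. Admissibility means that $a,b,c,a+c,b+c>-\frac12$. Let $c_-=\max\{-c,0\}<\frac12$ and
$$\Sigma=\Big\{a,\ b,\ c,\ a+2c,\ b+2c,\ \frac{2a+c}{2+2c},\ \frac{2b+c}{2+2c}\Big\}.$$
Then $\kappa=\max(\Sigma\cup\{0\})$, and all members of $\Sigma$ exceed $-1$. With $p'$ the conjugate exponent, \eqref{range} is therefore equivalent to
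\begin{equation}\label{range2}
1<p<\infty\quad\text{and}\quad\sigma(q-2)<1\quad\text{for all }\sigma\in\Sigma,\ q\in\{p,p'\}.
\end{equation}
Constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $a,b,c,p,\psi$, but never on the degree.

\subsection{Passage to the torus}
We identify $\TT^2$ with $(-\pi,\pi]^2$, with normalized measure, and write $z_j=e^{i\t_j}$ and $z^\mu=e^{i\mu\cdot\t}$. Let
$$w(z)=|z_1-z_2|^{2c}|1-z_1z_2|^{2c}\prod_{j=1}^2|1-z_j|^{2a}|1+z_j|^{2b},\qquad\Psi=\psi(\cos\t_1)\psi(\cos\t_2).$$
Both are invariant under the group $\Gamma$ of the eight signed permutations of $(\t_1,\t_2)$. The norm of $L^p(w)$ is written $\|\cdot\|_p$. For $M=0,\frac12,1,\dots$ put
$$\Lambda=(M+\ZZ)^2,\qquad Q=\{\mu\in\Lambda:|\mu|_\infty\le M\},\qquad\CT_M=\operatorname{span}\{z^\mu:\mu\in Q\}.$$
Let $S_M$ and $S_M^\psi$ be the orthogonal projections onto $\CT_M$ in $L^2(w)$ and $L^2(\Psi w)$. They commute with $\Gamma$.

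\begin{lem}\label{transfer}
For $1\le p\le\infty$, consider the uniform boundedness of
\begin{itemize}
\item[(A)] all $S_M^\psi$ on $L^p(w)$;
\item[(B)] all $S_n(\CW)$ on $L^p(\CW)$;
\item[(C)] all $S_n(W)$ on $L^p(W)$;
\item[(D)] the $S_n^\psi$, $n$ an integer, on the $\Gamma$-invariant functions in $L^p(w)$.
\end{itemize}
Then {\rm(A)} $\Rightarrow$ {\rm(B)} $\Rightarrow$ {\rm(C)} $\Leftrightarrow$ {\rm(D)}.
\end{lem}

\begin{proof}
The substitution $u=\cos\t_1+\cos\t_2$, $v=\cos\t_1\cos\t_2$ turns $W\,du\,dv$ into a multiple of $\Psi w\,d\t$. It turns the polynomials of degree at most $n$ into the invariant elements of $\CT_n$. Thus (C) and (D) are equivalent.

Next let $x=\cos\frac{\t_1+\t_2}2$ and $y=\cos\frac{\t_1-\t_2}2$, so that $2xy=u$ and $x^2+y^2-1=v$. Split a function on the square into its even and odd parts under $(x,y)\mapsto(-x,-y)$. This splitting is bounded and commutes with $S_n(\CW)$. Each part becomes a function of $\t$ invariant under $\t\mapsto\pm(\t_2,\t_1)$, and on each part $\CW\,dx\,dy$ becomes a multiple of $\Psi w\,d\t$.

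The product $T_k(x)T_l(y)$ of Chebyshev polynomials has the frequencies $\pm\frac12(k+l,k-l)$ and $\pm\frac12(k-l,k+l)$. Hence $S_n(\CW)$ acts on the two parts as $S^\psi_{n/2}$ and $S^\psi_{(n-1)/2}$. So (A) implies (B), and (B) contains (D).
\end{proof}

\subsection{Power weights}
The zero sets of $1\pm z_j$, $z_1-z_2$ and $1-z_1z_2$ are called \emph{walls}. Let
$$\tau=\min\{|z_1-z_2|,\,|1-z_1z_2|\}.$$
A \emph{power weight} is a function $\omega=w^s\tau^e$ with real $s,e$. We write $\omega_\rho$ for the result of adding $\rho$ to $\tau$ and to each of the six moduli in $w$.

\begin{lem}\label{weights}
{\rm(i)} If a power weight $\omega$ is integrable, then $\int_I\omega\approx\rho^2\omega_\rho(z)$ for all squares $I$ of side $\rho\le1$ and all $z\in I$.

{\rm(ii)} Let $p$ satisfy \eqref{range} and let $\omega=w^{1-p/2}\tau^e$. If $|e|$, $|s-1|$, $|p_1-p|$ and $\ve>0$ are small, then $\omega^s$ is a Muckenhoupt $A_{p_1}$ weight in each variable, uniformly in the other. Moreover $\tau^{-(c_-+\ve)p}\omega$ and $\tau^{-(c_-+\ve)p'}\omega^{1-p'}$ are integrable.
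\end{lem}

\begin{proof}
(i) A factor whose wall is far from $I$ compared with $\rho$ is essentially constant on $I$. If several walls are within $O(\rho)$ of $I$, they meet within $O(\rho)$ of $I$. In every case the remaining factors are comparable to a locally integrable function that is homogeneous about a point within $O(\rho)$ of $I$. The claim follows by scaling.

(ii) For fixed $z_2$, a power weight is singular only at $z_1=1,-1,z_2,\bar z_2$. These points can collide only as a triple $\{z_2,\bar z_2,1\}$ or $\{z_2,\bar z_2,-1\}$. Suppose that the exponents at the single points, and the total exponent $E$ of each triple, exceed $-1$. A triple of diameter $t\lesssim\rho$ then contributes $O(t^{E+1}+\rho^{E+1})=O(\rho^{E+1})$ to the integral over a nearby arc of length $\rho$. So the analogue of (i) holds for arcs, uniformly in $z_2$.

For $w^{1-q/2}$ these exponents are $\sigma(2-q)$, where $\sigma$ runs over the first five members of $\Sigma$. They exceed $-1$ by \eqref{range2}. Applying this to $\omega$ and to $\omega^{1-p'}=w^{1-p'/2}\tau^{e(1-p')}$ gives the $A_p$ condition.

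Now consider $\tau^{-c_-q}w^{1-q/2}$ for $q\in\{p,p'\}$. Along the walls its exponents are $a(2-q)$, $b(2-q)$, and either $c(2-q)$ or $2c$. All exceed $-1$. At $z=(1,1)$ it is comparable to a homogeneous function of degree
$$a(2-q)+(a+2c)(2-q)\quad(c\ge0),\qquad 2c-(2a+c)(q-2)\quad(c<0).$$
This degree exceeds $-2$ by \eqref{range2}. The point $(-1,-1)$ is similar, and at $\pm(1,-1)$ the variables separate. All the inequalities used are strict, so they survive small changes of the exponents.
\end{proof}

The next lemma is a version of the inequalities of Mastroianni and Totik \cite{MT}. Let $X=X(M)$ be the set of points at distance at least $\delta/M$ from the walls.

\begin{lem}\label{remez}
Let $1\le p<\infty$. If $\delta>0$ is small enough, then for $M\ge1$ and $f\in\CT_R$, $R\le5M$,
$$\|f\|_p\lesssim\|1_Xf\|_p,\qquad\|\nabla f\|_p\lesssim M\|f\|_p,\qquad|f(z)|^pw(z)\lesssim M^2\|f\|_p^p\quad(z\in X).$$
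\end{lem}

\begin{proof}
Put $\rho=1/M$ and $F(\t)=M^2\int_{\mathbb R^2}|f(\phi)|^p(1+M|\t-\phi|)^{-A}d\phi$, with $A$ large. Convolution with a Schwartz function at scale $\rho$ reproduces $f$, so $|f|^p+|\nabla f/M|^p\lesssim F$. The ratio $w_\rho(\t)/w_\rho(\phi)$ is at most a fixed power of $1+M|\t-\phi|$. Hence
$$\int Fw_\rho\lesssim\int|f|^pw_\rho,\qquad Fw_\rho\lesssim M^2\int|f|^pw_\rho.$$
Both $F$ and $w_\rho$ are essentially constant on squares of side $\rho$. It follows that $\int Fw\approx\int Fw_\rho$, by Lemma \ref{weights}(i), and that $\int_{X^c}Fw_\rho\lesssim\delta\int Fw_\rho$. For small $\delta$ we get $\int|f|^pw_\rho\le2\int_X|f|^pw_\rho$. Since $w\approx w_\rho$ on $X$, all three estimates follow.
\end{proof}

Once $p\in(1,\infty)$ is given, we fix a $\delta$ that works for $p$, $p'$ and $2$.

\section{Orthogonal polynomials on the torus}

The first subsection describes an orthonormal basis of $L^2(w)$, the second estimates it, and the third treats the reproducing kernel.

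\subsection{Orthogonal polynomials}
Define unitary involutions of $L^2(w)$ by
$$s_0f=z_1f(-\t_1,\t_2),\qquad s_1f=f(\t_2,\t_1),\qquad s_2f=f(\t_1,-\t_2).$$
Then $s_iz^\mu=z^{s_i\mu}$, where $s_0\mu=(1-\mu_1,\mu_2)$, $s_1\mu=(\mu_2,\mu_1)$ and $s_2\mu=(\mu_1,-\mu_2)$. As operators,
\begin{equation}\label{words}
z_1=s_0s_1s_2s_1,\qquad z_2=s_1s_0s_1s_2.
\end{equation}
Put $d_0(\mu)=|2\mu_1-1|$, $d_1(\mu)=|\mu_1-\mu_2|$ and $d_2(\mu)=|2\mu_2|$.

\begin{prop}\label{basis}
For each of the two lattices $\Lambda$ there is an orthonormal basis $\{E_\mu:\mu\in\Lambda\}$ of $L^2(w)$ with the following properties.
\begin{itemize}
\item[(i)] The $E_\mu$ with $\mu\in Q$ span $\CT_M$.
\item[(ii)] $s_iE_\mu=\e_i(\mu)E_\mu+\sqrt{1-\e_i(\mu)^2}\,E_{s_i\mu}$, where $|\e_i(\mu)|\lesssim1/(1+d_i(\mu))$. If $s_i\mu=\mu$, then $\e_i(\mu)=1$. On the remaining $\mu$ we have $\e_i(s_i\mu)=-\e_i(\mu)$ and $\sup|\e_i|<1$.
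\item[(iii)] $\e_1(\mu)=-c/(\mu_1-\mu_2+c)$ if $\mu_1>\mu_2$ and $\mu_1\mu_2>0$.
\item[(iv)] There are operators $Y_1,Y_2$ with $Y_jE_\mu=(\mu_j+O(1))E_\mu$ and $\|Y_jf\|_p\lesssim M\|f\|_p$ for $f\in\CT_M$, $M\ge1$, $1\le p<\infty$.
\end{itemize}
\end{prop}

\begin{proof}
First let $\Lambda=\ZZ^2$, $a>b>0$ and $c>0$. Then $w$ is the Heckman--Opdam weight of type $BC_2$. The positive roots $r$ are $e_j$, $2e_j$ and $e_1\pm e_2$, with multiplicities $k_r=a-b$, $b$ and $c$. With $s_r$ the corresponding reflections, the Cherednik operators are
$$Y_j=z_j\partial_{z_j}+\sum_rk_rr_j\Big(\frac1{1-z^{-r}}(1-s_r)-\frac12\Big)=w^{-\frac12}z_j\partial_{z_j}w^{\frac12}-\sum_r\frac{k_rr_j}{1-z^{-r}}s_r.$$
We use the following result of Opdam \cite[Section 2]{O}; see also \cite[Section 2]{LR}. Gram--Schmidt orthonormalization of the $z^\mu$, in a suitable order independent of the parameters, gives a basis $E_\mu$ with positive leading coefficients such that
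$$Y_jE_\mu=\tilde\mu_jE_\mu,\qquad\tilde\mu=\mu+\tfrac12\sum_rk_r\sg(\mu\cdot r)\,r.$$
Here $\sg t=1$ for $t>0$ and $\sg t=-1$ for $t\le0$. The map $\mu\mapsto\tilde\mu$ is injective, because $(\tilde\mu-\tilde\mu')\cdot(\mu-\mu')\ge|\mu-\mu'|^2$. It satisfies $\widetilde{s_i\mu}=s_i\tilde\mu$ when $s_i\mu\ne\mu$.

Put $A_0=2Y_1-1$, $A_1=Y_1-Y_2$ and $A_2=2Y_2$. Conjugating the second formula for $Y_j$ shows that $s_0,s_1,s_2$ commute with $Y_2$, $Y_1+Y_2$, $Y_1$ respectively, and that
$$s_iA_i+A_is_i=2\varkappa_i,\qquad(\varkappa_0,\varkappa_1,\varkappa_2)=(a-b,\,-c,\,-a-b).$$
The computation uses $g(z)+g(1/z)=a+b$ and $g(z)+z^2g(1/z)=(b-a)z$ for $g(z)=\frac{a-b}{1-z^{-1}}+\frac{2b}{1-z^{-2}}$.

Hence, for $\mu'\ne\mu$, $\langle s_iE_\mu,E_{\mu'}\rangle$ vanishes unless $\tilde\mu'=s_i\tilde\mu$. The diagonal entry is $\e_i(\mu)=\varkappa_i/A_i(\tilde\mu)$, and it equals $1$ if $s_i\mu=\mu$. This proves the identity in (ii). The sign of the square root is found by comparing the coefficients of $z^{s_i\mu}$ when $\mu$ precedes $s_i\mu$.

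For $\mu_1\ge1$, for $\mu_1>\mu_2$, and for $\mu_2\ge1$, respectively, the denominators $A_i(\tilde\mu)$ are
$$2\mu_1-1+a+b+2c\iota,\qquad\mu_1-\mu_2+c+(a+b)\iota,\qquad2\mu_2+a+b+2c\iota.$$
Here $\iota\in\{0,1\}$ depends on $i$ and $\mu$, and $\iota=0$ in the situation of (iii). These numbers exceed $|\varkappa_i|$ for \emph{all} admissible parameters. The moments of $w$, and hence the $E_\mu$, are real analytic on the convex set of admissible parameters. So (ii), (iii) and the eigenvalue equations hold on that whole set.

Call a set of indices \emph{matched} if the $E_\mu$ and the $z^\mu$ over it have the same span. By (ii), the orbit of a matched set under a group generated by some of the $s_i$ is matched. The set $\{0\}$ is matched. The $\langle s_0,s_1\rangle$-orbit of $[-n,n]^2$ is $[-n,n+1]^2$, whose $\Gamma$-orbit is $[-n-1,n+1]^2$. So all these squares are matched, which proves (i). On $X$ we have $|Y_jf|\lesssim|\nabla f|+M\sum_{g\in\Gamma}|gf|$, and (iv) follows from Lemma \ref{remez}.

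For the other lattice put $\mu^*=(\frac12-\mu_2,\frac12-\mu_1)$ and $\Theta f=z^{(1/2,1/2)}f(-\t_2,-\t_1)$. Then $\Theta$ is an isometric involution of each $L^p(w)$, $\Theta z^\mu=z^{\mu^*}$, and $\Theta s_i\Theta=s_{2-i}$. The basis $\Theta E_{\mu^*}$ and the operators $\frac12-\Theta Y_{3-j}\Theta$ have the required properties.
\end{proof}

A bounded function $m$ on $\Lambda$ also denotes the operator $E_\mu\mapsto m(\mu)E_\mu$. Thus $S_M=1_Q$. A $2\times2$ computation from (ii) gives
\begin{equation}\label{conj}
s_i\,m\,s_i=m\circ s_i+(m-m\circ s_i)\,\e_i\,s_i.
\end{equation}

\subsection{Pointwise estimates}
Fix $z$ and put $\bE_\mu=(gE_\mu(z))_{g\in\Gamma}\in\mathbb C^8$. The map $f\mapsto(gf(z))_g$ carries $s_i$ to a unitary involution of $\mathbb C^8$, which we also call $s_i$. If $s_i\mu\ne\mu$, then
\begin{equation}\label{step}
\bE_{s_i\mu}=\frac{s_i-\e_i(\mu)}{\sqrt{1-\e_i(\mu)^2}}\,\bE_\mu,\qquad\text{so}\qquad|\bE_{s_i\mu}|=|\bE_\mu|\exp O\Big(\frac1{1+d_i(\mu)}\Big).
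\end{equation}
In particular $|\bE_{g\mu}|\approx|\bE_\mu|$ for $g\in\Gamma$. Let
$$\lambda_j(\mu)=\frac1{1+\big||\mu_1|-|\mu_2|\big|}+\frac1{1+|\mu_j|}.$$
As $\mu$ passes through the four reflections that make up $z_j$ in \eqref{words}, each value of $1/(1+d_i)$ encountered is $O(\lambda_j(\mu))$. Therefore
\begin{equation}\label{harnack}
|\bE_{\mu+e_j}|=|\bE_\mu|\exp O(\lambda_j(\mu)).
\end{equation}
For $k\ge1$ define $\Phi_k=\big(1+\frac1{k\tau}\big)^{c_-}$. Note that $\Phi_k=1$ when $c\ge0$.

\begin{prop}\label{point}
Let $M$ be large, $z\in X$, and $n\in M+\ZZ$ with $M/2\le n\le2M$. Then
$$\sum_{n/2\le k\le n}|\bE_{(n,n-k)}|^2w\lesssim M,\qquad|\bE_{(n,n-k)}|^2w\lesssim\Phi_{k+1}^2\quad(0\le k\le n/2).$$
\end{prop}

\begin{proof}
Lemma \ref{remez} with $p=2$ gives $\sum_{|\mu|_\infty\le4M}|\bE_\mu|^2w\lesssim M^2$. Let $0<\eta\le\frac14$ and $k\ge\eta n$. By \eqref{harnack}, $|\bE_{(n,n-k)}|$ changes by at most a factor $C(\eta)$ when the first index is moved within $[n,2n]$. If $k\le n/2$, the same is true when the second index is then decreased to no less than half its value. Averaging proves the first estimate, and the second one for $k\ge\eta n$.

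Put $\be_k=\bE_{(n,n-k)}$ and $N=\lceil\eta n\rceil$. It remains to show, for one small fixed $\eta$, that $|\be_k|\lesssim\Phi_{k+1}|\be_N|$ for $k\le N$.

Apply \eqref{step} along $z_2^{-1}=s_2s_1s_0s_1$. The first reflection is governed by Proposition \ref{basis}(iii), and the other three have $\e_i=O(1/n)$. We obtain
\begin{equation}\label{szego}
\be_{k+1}=UR_k\be_k+O(|\be_k|/n),\qquad R_k=\exp(h_ks_1),\qquad s_1\be_0=\be_0.
\end{equation}
Here $h_0=0$, $h_k=\frac12\log(1+2c/k)$ for $k\ge1$, and $U$ is induced by multiplication by $\bar z_2$. The space $\mathbb C^8$ splits into four planes invariant under $U$ and $s_1$. On each plane $s_1$ swaps the two coordinates, and $U$ is a unimodular multiple of $\operatorname{diag}(\varpi,1)$ with $t:=|1-\varpi|\ge\tau$. So \eqref{szego} is a perturbed Szeg\H o recursion.

On one such plane let $(x_k,y_k)$ solve the recursion without the error term, and let $\ell_k=|x_k|^2+|y_k|^2$. Then
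$$\ell_{k+1}=\ell_k+\frac{4c}k\operatorname{Re}(x_k\bar y_k)+O(\ell_k/k^2),\qquad x_{k+1}\bar y_{k+1}=\varpi x_k\bar y_k+O(\ell_k/k).$$
Hence the increments of $\ell_k+\frac{4c}k\operatorname{Re}\frac{x_k\bar y_k}{1-\varpi}$ are $O(\ell_k/(k^2t))$. This quantity is comparable to $\ell_k$ for $kt\ge C$, so $\ell_k$ is essentially constant in that range. For any $\eta'>0$, the sum of $|h_k|$ over $\eta'\le(k+1)t\le C+2$ is at most $C(\eta')$. Thus all products of consecutive $UR_k$ with $(k+1)t\ge\eta'$ have inverses bounded by $C(\eta')$.

Let $\be_k'$ be the component of $\be_k$ in this plane. Solving \eqref{szego} backwards gives
\begin{equation}\label{back}
|\be'_k|\le C(\eta')\Big(|\be_N|+\eta\max_{k\le i\le N}|\be_i|\Big)\qquad\text{if }(k+1)t\ge\eta'.
\end{equation}

Suppose $c<0$. Take $\eta'=1$ and $\eta$ small. Then \eqref{back} gives $|\be_k|\lesssim|\be_N|$ for $(k+1)\tau\ge1$. For smaller $k$ we iterate $|\be_k|\le e^{|h_k|+C/n}|\be_{k+1}|$, which costs a factor $O(((k+1)\tau)^{-|c|})$. This is the claim.

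Suppose $c\ge0$. Let $D=\max_{k\le N}|\be_k|$ and, on a given plane, $k_1=\min\{N,\lfloor\eta'/t\rfloor\}$. The bound \eqref{back} holds for $k_1\le k\le N$. Split $\be'_k=\be_k^++\be_k^-$ into eigenvectors of $s_1$ for $\pm1$. Since $h_k\ge0$ and $U$ is a unimodular scalar up to $O(t)$,
$$|\be^+_k|\le|\be^+_{k+1}|+C(t+1/n)D,\qquad|\be^-_{k+1}|\le|\be^-_k|+C(t+1/n)D.$$
As $\be_0^-=0$, this gives $|\be'_k|\le|\be'_{k_1}|+C(\eta'+\eta)D$ for $k\le k_1$. Summing over the planes,
$$D\le C(\eta')(|\be_N|+\eta D)+C(\eta'+\eta)D.$$
Choosing first $\eta'$ and then $\eta$ small gives $D\lesssim|\be_N|$.
\end{proof}

\subsection{Reproducing kernel}
Let $M$ be large. We identify a finite rank operator $A$ with its kernel $A(z,\zeta)$ relative to $w$. Let $\|A\|_{(j)}$ be the infimum of the constants $C$ for which
\begin{equation}\label{schur}
\sqrt{w(z)w(\zeta)}\,A(z,\zeta)=C\,\Phi_{2^j}(z)\Phi_{2^j}(\zeta)\,\langle F(z),F'(\zeta)\rangle\quad\text{on }X\times X,
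\end{equation}
with measurable $F,F'$ taking values in the unit ball of $\ell^2$. Direct sums show that this is subadditive. It is nondecreasing in $j$. It does not change when $A$ is multiplied on either side by an $s_i$, or when the kernel is multiplied by a monomial.

For finitely supported $m$ we have
$$\|m\|_{(j)}\le[m]_j:=\sup_X\ \Phi_{2^j}^{-2}\,w\sum_\mu|m(\mu)|\,|\bE_\mu|^2,$$
and $[m\circ s_i]_j\approx[m]_j$ by \eqref{step}. Applying \eqref{conj} four times along \eqref{words} gives
\begin{equation}\label{shift}
\|z_imz_i^{-1}-m(\cdot-e_i)\|_{(j)}\lesssim[\lambda_im]_j.
\end{equation}

We now decompose $Q$ according to the distance from its vertices. Let $L(\mu)=2M-|\mu_1|-|\mu_2|$ and $2^J\le M/16<2^{J+1}$. Fix a smooth $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0\le j\le J$ put
$$m_{>j}=1_Q\big(1-\chi(2^{-j}L)\big),\qquad m_j=m_{>j-1}-m_{>j},\qquad m_{>-1}=1_Q.$$
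Let $K_j$ and $K_{>j}$ be the kernels of $m_j$ and $m_{>j}$. For each $l\le J$, the reproducing kernel of $\CT_M$ is $K_0+\dots+K_l+K_{>l}$. Finally put
$$\Delta_r=(1-rz_1\bar\zeta_1)(1-rz_2\bar\zeta_2),\qquad r_j=1-2^{-j-1}.$$

\begin{thm}\label{CD}
For $0\le j\le J$ we have $\|\Delta_{r_j}K_j\|_{(j)}\lesssim1$. For $0\le l\le J$,
\begin{equation}\label{CDeq}
\Delta_1K_{>l}=G_l+\sum_{j=l+1}^J\sum_u\frac{1-r_j}{1-r_ju}\,G_{j,u},\qquad\|G_l\|_{(l)}+\|G_{j,u}\|_{(j)}\lesssim1,
\end{equation}
where $u$ runs over the four monomials $z_2^{\pm1}\bar\zeta_1$ and $z_1^{\pm1}\bar\zeta_2$.
\end{thm}

\begin{proof}
Define the vertex boxes and the edge by
$$\CB_j=\{\mu:\big||\mu_i|-M\big|\le2^{j+1}+2,\ i=1,2\},\qquad\CE=\{\mu:|\mu|_\infty\in\{M,M+1\}\}.$$
Since $2c_-<1$, we have $\sum_{k\lesssim R}\Phi_k^2\lesssim R\Phi_R^2$. Also $\Phi_M\lesssim1$ on $X$. Proposition \ref{point} therefore gives
$$[1_{\CB_j}]_j\lesssim4^j,\qquad[1_{\CB_j\cap\CE}]_j\lesssim2^j,\qquad[1_\CE]_j\lesssim M.$$

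Let $m$ be $m_j$ or $m_{>j}$. Write $m=1_Q\varphi(L)$ and $\partial_im=m-m(\cdot-e_i)$. The function $\varphi$ is smooth at scale $2^j$ and constant beyond $2^{j+1}$. It vanishes at $0$, that is, at the vertices of $Q$, unless $m=m_0$. Hence
$$|\partial_1\partial_2m|\lesssim4^{-j}1_{\CB_j}+2^{-j}1_{\CB_j\cap\CE},\qquad|\partial_im|\lesssim2^{-j}1_{\CB_j}+1_\CE.$$
If $m=m_j$, the last $\CE$ may be replaced by $\CB_j\cap\CE$. Consequently
\begin{equation}\label{sizes}
[\partial_1\partial_2m]_j\lesssim1,\quad[\partial_im]_j\lesssim M,\quad[\partial_im_j]_j\lesssim2^j,\quad[m_j]_j\lesssim4^j.
\end{equation}

By \eqref{conj}, the operator $m$ commutes with $\Gamma$. Therefore
\begin{align*}
z_1mz_1^{-1}&=s_0ms_0=m(\cdot-e_1)+A,\\
z_2mz_2^{-1}&=s_1(z_1mz_1^{-1})s_1=m(\cdot-e_2)+qs_1+s_1As_1,\\
z_1z_2m(z_1z_2)^{-1}&=s_0(z_2mz_2^{-1})s_0=m(\cdot-e_1-e_2)+A'+s_0qs_1s_0+s_0s_1As_1s_0,
\end{align*}
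where
$$A=(\partial_1m)\e_0s_0,\qquad A'=(\partial_1m)(\cdot-e_2)\,\e_0s_0,\qquad q=(\partial_2m-\partial_1m)\e_1.$$
On the support of $\partial_1m$ we have $|\mu_1|\ge M/2$, so $\e_0=O(1/M)$ there. Thus $\|A\|_{(j)}+\|A'\|_{(j)}\lesssim1$.

Let $q^\circ$ be the restriction of $q$ to the set where $\mu_1\mu_2>0$ and $|\mu_1|,|\mu_2|\ge M/2$. On the rest of the support of $q$ we have $\e_1=O(1/M)$, so $[q-q^\circ]_j\lesssim1$. Multiplying a kernel by $z_i\bar\zeta_i$ amounts to conjugating the operator by $z_i$. So the kernel $K$ of $m$ satisfies
\begin{equation}\label{double}
\Delta_1K=G-q^\circ s_1+s_0q^\circ s_1s_0,\qquad\|G\|_{(j)}\lesssim1.
\end{equation}

On the set just described, $L(\mu-e_1)=L(\mu-e_2)$. Hence $q^\circ$ vanishes except at the points
$$(M+1,M+1-k),\qquad(-M,-M+k),\qquad k\ge1,$$
of that set and at their images under $s_1$. By Proposition \ref{basis}(iii), its value there is $-c\,\varphi(k-1)/(k+c)$. Write $q_j$ and $q_{>j}$ for the functions $q^\circ$ belonging to $m_j$ and $m_{>j}$. Then $[q_j]_j\lesssim1$ and $[q_{>J}]_J\lesssim1$.

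For $m=m_j$ we now have
$$\|K_j\|_{(j)}\lesssim4^j,\qquad\|(1-z_i\bar\zeta_i)K_j\|_{(j)}\lesssim2^j,\qquad\|\Delta_1K_j\|_{(j)}\lesssim1.$$
The middle estimate follows from \eqref{sizes} for $i=1$, and by symmetry for $i=2$. Since $1-r_jx=r_j(1-x)+2^{-j-1}$, the first assertion follows.

For $m=m_{>l}$ we insert $q_{>l}=\sum_{j=l+1}^Jq_j+q_{>J}$ into \eqref{double} and absorb the last term in $G_l$. Split $q_j=q_j'+q_j''$ into its parts on the lines $\mu_1=\text{const}$ and $\mu_2=\text{const}$. Both $q_j'$ and $\partial_2q_j'$ are supported in $\CB_j\cap\CE$, with $|q_j'|\lesssim2^{-j}$ and $|\partial_2q'_j|\lesssim4^{-j}$. Moreover $\lambda_2\lesssim2^{-j}$ on the support of $q_j'$. By \eqref{shift},
$$\|(1-z_2\bar\zeta_2)q_j'\|_{(j)}\lesssim2^{-j},\qquad\text{and likewise}\qquad\|(1-z_1\bar\zeta_1)q_j''\|_{(j)}\lesssim2^{-j}.$$
Right multiplication by $s_1$ swaps $\zeta_1$ and $\zeta_2$ in a kernel. Conjugation by $s_0$ inverts $z_1$ and $\zeta_1$, up to a monomial factor. Also $1-\bar u=-\bar u(1-u)$. So the four kernels
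$$B=q_j's_1,\quad q_j''s_1,\quad s_0q_j's_1s_0,\quad s_0q_j''s_1s_0$$
satisfy $\|B\|_{(j)}\lesssim1$ and $\|(1-u)B\|_{(j)}\lesssim2^{-j}$, with $u=z_2\bar\zeta_1$, $z_1\bar\zeta_2$, $\bar z_2\bar\zeta_1$, $\bar z_1\bar\zeta_2$ respectively. Taking $G_{j,u}=\pm(1-r_ju)B/(1-r_j)$ proves \eqref{CDeq}.
\end{proof}

\section{Fourier orthogonal expansions}

We first bound the singular integrals that arise from Theorem \ref{CD}. We then prove sufficiency and necessity on the torus, and finally return to $\Omega$ and the square.

\subsection{Three singular integrals}
We use three classical facts.
\begin{itemize}
\item The Riesz projection and the Poisson integrals are bounded on $L^p(\omega)$ for $\omega\in A_p(\TT)$, with norms controlled by the $A_p$ constant \cite{HMW}.
\item A bounded operator on $L^p(\omega)$ extends boundedly to $\ell^2$-valued functions \cite{MZ}. Hence multiplying its kernel by $\langle F(z),F'(\zeta)\rangle$, with $|F|,|F'|\le1$, increases its norm by at most a constant factor.
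\item Operator norms interpolate log-convexly when both the exponent and the weight vary \cite{SW}.
\end{itemize}

\begin{lem}\label{sing}
Let $p$ satisfy \eqref{range} and let $\omega=w^{1-p/2}\tau^e$ with $|e|$ small. For some $\ve>0$, the following kernels, taken relative to Lebesgue measure, define operators on $L^p(\omega)$ that are bounded uniformly in $\frac12\le r<1$ and $0\le l\le j$:
\begin{itemize}
\item[(i)] $1/\Delta_r$;
\item[(ii)] $\Phi^*(z)\Phi^*(\zeta)/\Delta_{r_j}$, where $\Phi^*=(1+1/(2^j\tau))^{c_-+\ve}$;
\item[(iii)] $2^{\ve(j-l)}\,1_{\{\tau(z)\ge2^{-l}\}}\dfrac{1-r_j}{(1-r_ju)\Delta_r}$, with $u$ as in Theorem \ref{CD}.
\end{itemize}
\end{lem}

\begin{proof}
The operator in (i) is $\CH_r=\CH_r^{(1)}\CH_r^{(2)}$, where $\CH_r^{(i)}$ is the Riesz projection in $z_i$ followed by a Poisson integral. It is bounded by Lemma \ref{weights}(ii).

For (ii), write $\CH_{r_j}=\CP\CH_s\CP$, where $s=r_j^{1/3}$ and $\CP$ is the double Poisson integral with parameter $s$. On a square $I$ of side about $2^{-j}$, the function $\CP|f|$ is essentially constant. Lemma \ref{weights}(i), applied to $\omega$ and to $\tau^{-(c_-+\ve)p}\omega$, gives $\int_I(\Phi^*)^p\omega\approx\int_I\omega$. Hence $\Phi^*\CP$ is bounded on $L^p(\omega)$. The same argument on $L^{p'}(\omega^{1-p'})$ shows, by duality, that $\CP\Phi^*$ is bounded on $L^p(\omega)$.

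Let $T$ be the operator in (iii) without the factor $2^{\ve(j-l)}$. Expanding $(1-r_j)/(1-r_ju)$ in a geometric series shows that $T$ is uniformly bounded on each space $L^{p_1}(\omega^s)$ of Lemma \ref{weights}(ii). By interpolation, it suffices to show that its norm on unweighted $L^2$ is $O(2^{(l-j)/2})$.

By symmetry we may take $u=y\bar\zeta_1$ with $y=z_2^{\pm1}$. We have
$$\frac1{(1-rz_1\bar\zeta_1)(1-r_jy\bar\zeta_1)}=\frac1{rz_1-r_jy}\Big(\frac{rz_1}{1-rz_1\bar\zeta_1}-\frac{r_jy}{1-r_jy\bar\zeta_1}\Big)$$
and $2|rz_1-r_jy|\ge|z_1-y|\ge\tau(z)$. Applying the Cauchy--Schwarz inequality in $\zeta_1$ to the second term,
$$|Tf(z)|\lesssim\frac{2^{-j}\,1_{\{|z_1-y|\ge2^{-l}\}}}{|z_1-y|}\Big(|\CH_rf(z)|+2^{j/2}\|\CH_r^{(2)}f(\cdot,z_2)\|_{L^2(\TT)}\Big).$$
Squaring and integrating, first in $z_1$, gives the required bound.
\end{proof}

\subsection{Orthogonal expansions on the torus}

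\begin{thm}\label{suff}
If $p$ satisfies \eqref{range}, the operators $S_M^\psi$ are uniformly bounded on $L^p(w)$.
\end{thm}

\begin{proof}
Each $S_M^\psi$ is bounded, so we may assume that $M$ is large. Write $S=S_M$.

\emph{The case $\psi=1$.} By Lemma \ref{remez} and self-adjointness, the operator norms satisfy
$$\|S\|_p\lesssim\|1_XS\|_p=\|S1_X\|_{p'}\lesssim\|1_XS1_X\|_{p'}=\|1_XS1_X\|_p.$$
So we must bound $\tilde S=1_Xw^{1/2}Sw^{-1/2}1_X$ on $L^p(w^{1-p/2})$. Its kernel relative to Lebesgue measure is $\sqrt{w(z)w(\zeta)}$ times the reproducing kernel.

Split $X$ into the sets $X_l=\{z\in X:2^{-l}<\tau\le2^{1-l}\}$, $0\le l<J$, and the remainder $X_J$. Then $\tau\approx2^{-l}$ on $X_l$ for every $l\le J$. We claim that the blocks $1_{X_{l_1}}\tilde S1_{X_{l_2}}$ are uniformly bounded on $L^p(\omega)$ for $\omega=w^{1-p/2}\tau^e$ with $|e|$ small.

Let $l=\max\{l_1,l_2\}$, and write the reproducing kernel as $\sum_{j\le l}K_j+K_{>l}$. For $j\le l$ we have $K_j=(\Delta_{r_j}K_j)/\Delta_{r_j}$. One of the two variables has $\tau\approx2^{-l}$, and in that variable $\Phi_{2^j}\lesssim2^{-\ve(l-j)}\Phi^*$. Theorem \ref{CD}, \eqref{schur} and Lemma \ref{sing}(ii) bound the contribution of $K_j$ by $C2^{-\ve(l-j)}$.

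Since $|\Delta_1/\Delta_r|\le4$, the kernel $K_{>l}$ is the dominated limit of $\Delta_1K_{>l}/\Delta_r$ as $r\to1$. On the block, $\Phi_{2^j}\approx1$ in both variables for $j\ge l$. In \eqref{CDeq}, the term $G_l$ thus contributes $O(1)$ by Lemma \ref{sing}(i). The term with index $j>l$ contributes $O(2^{-\ve(j-l)})$ by Lemma \ref{sing}(iii). This proves the claim.

Use the claim with one positive and one negative value of $e$. It shows that the norm of the block on $L^p(w^{1-p/2})$ is $O(2^{-\ve'|l_1-l_2|})$ for some $\ve'>0$. Young's inequality in $\ell^p$ now sums the blocks.

\emph{General $\psi$.} We have $S_M^\psi=(S\Psi S)^{-1}S\Psi$, with the inverse taken on $\CT_M$. We build an approximate inverse from the four vertices, as in the finite section method for Toeplitz operators \cite{BS}. Write $A\simeq B$ if the norm of $A-B$ on $L^2(w)$ tends to $0$ as $M\to\infty$.

Let $\phi(t)=(1-t)/2$ on $[-1,1]$, extended continuously by constants, and put $\varrho(\mu)=\phi(\mu_1/M)\phi(\mu_2/M)$. By \eqref{conj}, $s_ims_i\simeq m\circ s_i$ whenever $m$ has Lipschitz constant $O(1/M)$. So, up to $\simeq$, the operator $\varrho$ commutes with $z_1$ and $z_2$, and hence with each continuous function. Also $\sum_\sigma\sigma\varrho\sigma\simeq1$, where $\sigma$ runs over the four sign changes.

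We claim that, for every $G$ in the bidisc algebra,
\begin{equation}\label{good}
(1-S)\varrho GS\simeq0.
\end{equation}
By \eqref{conj}, $z_1Sz_1^{-1}=s_0Ss_0\simeq1_{Q+e_1}$, and $\varrho$ vanishes on $(Q+e_1)\setminus Q$. This gives \eqref{good} for $G=z_1$. Conjugation by $s_1$ gives it for $G=z_2$. If it holds for $G$ and $G'$, then
$$(1-S)\varrho GG'S\simeq(1-S)G\varrho G'S\simeq(1-S)G\varrho SG'S\simeq0.$$
The claim follows by uniform approximation.

Let $\psi_0\ge\frac12\min\psi$ be a polynomial close to $\psi$, and let $\Psi_0$ be the corresponding product. By the Fej\'er--Riesz theorem, $\Psi_0=|G|^2$ with $G$ and $G^{-1}$ in the bidisc algebra. Put
$$\varrho'=\tfrac14(1-Y_1/M)(1-Y_2/M)S,\qquad B=\sum_\sigma\sigma\,SG^{-1}\varrho'\,\bar G^{-1}S\,\sigma.$$
By Proposition \ref{basis}(iv), $\varrho'\simeq\varrho S$. The same proposition and the case $\psi=1$ show that $B$ is bounded on $L^q(w)$ for every $q$ in the range \eqref{range}, uniformly in $M$ \emph{and in} $\psi_0$. Using \eqref{good} for $G^{-1}$ and the adjoint of \eqref{good} for $G$,
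$$S\Psi_0SG^{-1}\varrho S\bar G^{-1}S\simeq S\bar G\varrho S\bar G^{-1}S\simeq S\bar G\varrho\bar G^{-1}S\simeq S\varrho S.$$
Thus $S\Psi_0B\simeq S$. The range \eqref{range} is open, so interpolation gives $\|S\Psi_0B-S\|_p\to0$.

Fix $\psi_0$ so close to $\psi$ that $\|S(\Psi-\Psi_0)B\|_p\le\frac14$ for all $M$. For large $M$ we then have $\|S\Psi B-S\|_p\le\frac12$. Hence $(S\Psi S)^{-1}=B(S\Psi B)^{-1}$ is uniformly bounded on $\CT_M$.
\end{proof}

\begin{thm}\label{nec}
If {\rm(D)} of Lemma \ref{transfer} holds for some $1\le p\le\infty$, then $p$ satisfies \eqref{range}.
\end{thm}

\begin{proof}
By duality we may assume $2<p\le\infty$. Let $\xi=e_1$ or $\xi=e_1+e_2$. As $n\to\infty$, the squares $([-n,n]^2\cap\ZZ^2)+n\xi$ increase to a cone $C_\xi$, namely the half plane $\mu_1\ge0$ or the quadrant $\mu_1,\mu_2\ge0$. So $z^{n\xi}S_n^\psi z^{-n\xi}$ converges strongly in $L^2(\Psi w)$ to the projection $P$ onto the closed span of $\{z^\mu:\mu\in C_\xi\}$.

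Let $f\in L^p(w)$ be invariant under the stabilizer of $\xi$ in $\Gamma$, which has order two. Put $f_n=\sum_{g\in\Gamma}g(z^{-n\xi}f)$. By the Riemann--Lebesgue lemma, $z^{n\xi}S_n^\psi f_n$ converges weakly in $L^2(w)$ to $2Pf$. Therefore (D) gives
\begin{equation}\label{Pf}
\|Pf\|_p\lesssim\|f\|_p.
\end{equation}

Let $o$ be the outer function with $|o(e^{i\t})|^2=\psi(\cos\t)$, so that $o$ and $1/o$ are bounded and analytic in the disc. Put $h_0(x)=o(x)(1-x)^a(1+x)^b$. Factor $\Psi w=|h|^2w_\xi$, where
\begin{align*}
h&=h_0(z_1)(1-z_1z_2)^c(1-z_1\bar z_2)^c,&w_\xi&=|h_0(z_2)|^2&&(\xi=e_1),\\
h&=h_0(z_1)h_0(z_2)(1-z_1z_2)^c,&w_\xi&=|z_1-z_2|^{2c}&&(\xi=e_1+e_2).
\end{align*}
We claim that
\begin{equation}\label{Ph}
P(z^\mu/h)=z^\mu/h\quad(\mu\in C_\xi),\qquad P(z^\mu/h)=0\quad(\mu\cdot\xi<0).
\end{equation}
For $r<1$ let $h_r(z)=h(r^{\xi_1}z_1,r^{\xi_2}z_2)$. Both $h_r$ and $1/h_r$ are absolutely convergent series with frequencies in $C_\xi$. The functions $|h/h_r|^2w_\xi$ and $|h_r|w_\xi$ are dominated by a multiple of the weight $w$ with parameters $\min\{a,0\}$, $\min\{b,0\}$, $\min\{c,0\}$, which is integrable. Hence $1/h_r\to1/h$ in $L^2(\Psi w)$, and this gives the first identity. For $\mu\cdot\xi<0$ and $\mu'\in C_\xi$,
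$$\langle z^\mu/h,z^{\mu'}\rangle=\lim_{r\to1}\int z^{\mu-\mu'}\,\overline{h_r}\,w_\xi=0,$$
because $w_\xi$ is invariant under translation in the direction $\xi$. This proves \eqref{Ph}.

Let $\bar F$ be a high power of $(1-z_1^2)(1-z_1z_2)(1-z_1\bar z_2)$ in the first case, and of $(1-z_1^2)(1-z_2^2)(1-z_1z_2)$ in the second. Then $F/h$ is bounded and has the required invariance. All frequencies of $F-1$ satisfy $\mu\cdot\xi<0$.

Suppose $p<\infty$, and take $\xi=e_1+e_2$. By \eqref{Pf} and \eqref{Ph}, $1/h=P(F/h)$ lies in $L^p(w)$. Near $(1,1)$, the function $|h|^{-p}w$ is comparable to a homogeneous function of degree $2c-(2a+c)(p-2)$. This degree must exceed $-2$. Together with the point $(-1,-1)$, this gives $\sigma(p-2)<1$ for the last two members of $\Sigma$.

Now take $\xi=e_1$ and $f=\phi(z_2)F/h$, with $\phi$ an even trigonometric polynomial. Then $Pf=\phi/h$. We may assume that $|F|^p|h|^{2-p}$ is bounded, so \eqref{Pf} gives
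$$\int|\phi|^pI\,w_\xi\,d\t_2\lesssim\int|\phi|^pw_\xi\,d\t_2,\qquad I(z_2):=\int|h|^{2-p}d\t_1.$$
As $\phi$ is arbitrary and $I$ is even in $\t_2$, the function $I$ is essentially bounded. Its finiteness gives $\sigma(p-2)<1$ for $\sigma=a,b,c$. Letting $z_2\to\pm1$ and using Fatou's lemma gives the same for $\sigma=a+2c$ and $b+2c$. So \eqref{range2} holds.

Finally suppose $p=\infty$. Take $\xi=e_1$ and $f=\phi(z_1)F/h$, with $\phi$ any trigonometric polynomial. Then $Pf=(\phi F)_+/h$, where the subscript denotes the Riesz projection in $z_1$. At a fixed point $z$ off the walls, \eqref{Pf} gives $|(\phi F)_+(z)|\lesssim\|\phi\|_\infty$. The difference $(\phi F)_+(z)-F(z)\phi_+(z_1)$ involves only a fixed finite set of Fourier coefficients of $\phi$, and $F(z)\ne0$. So the Riesz projection would be bounded on $C(\TT)$, which is false.
\end{proof}

\subsection{Orthogonal expansions on $\Omega$ and on $[-1,1]^2$}

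\begin{thm}\label{main}
Let $\a,\b,\g$ be admissible, let $\psi$ be positive and continuous on $[-1,1]$, and let $\kappa$ be given by \eqref{kappa}. Let $V$ be either of the weight functions \eqref{W} and \eqref{CW}. For $1\le p<\infty$ the following are equivalent:
\begin{itemize}
\item[(i)] $S_n(V)f\to f$ in $L^p(V)$ for every $f\in L^p(V)$;
\item[(ii)] the operators $S_n(V)$ are uniformly bounded on $L^p(V)$;
\item[(iii)] $2-\dfrac1{\kappa+1}<p<2+\dfrac1\kappa$.
\end{itemize}
The operators $S_n(V)$ are never uniformly bounded on the space of continuous functions.
\end{thm}

\begin{proof}
Polynomials are dense in $L^p(V)$, so (i) and (ii) are equivalent by the Banach--Steinhaus theorem. The equivalence of (ii) and (iii) follows from Lemma \ref{transfer} and Theorems \ref{suff} and \ref{nec}. The norm of $S_n(V)$ on continuous functions equals its norm on $L^1(V)$, and $p=1$ does not satisfy (iii).
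\end{proof}

For $\a=\b=-\frac12$ and $\psi=1$, the weight function \eqref{CW} is the product Gegenbauer weight and $\kappa=\max\{0,2\g+1\}$. This settles the symmetric case of the problem on product Jacobi weights noted in \cite[Section 5]{X}.

\begin{cor}
For the weight function $(1-x^2)^\g(1-y^2)^\g$ on $[-1,1]^2$, the partial sums by total degree converge in $L^p$ for every $f\in L^p$ if and only if
$$2-\frac1{2\g+2}<p<2+\frac1{2\g+1}\quad\Big(\g>-\frac12\Big),\qquad1<p<\infty\quad\Big(-1<\g\le-\frac12\Big).$$
\end{cor}

For Legendre series on the square the exact range is thus $\frac32<p<3$, whereas on the interval it is $\frac43<p<4$.

\end{document}
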